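\documentclass[11pt, letterpaper, leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem*{condition1*}{Condition (1)}
\newtheorem*{condition2*}{Condition (2)}
\newtheorem*{condition3*}{Condition (3)}
\newtheorem{question}{Question}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Prob}{\mathbf{P}}

\begin{document}
\title[On the comparison of two harmonic measures]{On the comparison of two
harmonic measures on simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D\subsetneq\C$ be a simply connected domain containing $0$. Brownian motion
started at $0$ reaches the circle $\{|z|=R\}$ before leaving $D$ with probability
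$\hat\omega_D(R)$, and it leaves $D$ at a point of modulus at least $R$ with
probability $\omega_D(R)$. Betsakos asked whether $\hat\omega_D/\omega_D$ is
bounded. Karafyllia showed that it need not be, but that it is bounded under a
condition on prime ends combined with either of two conditions on hyperbolic
geodesics. We give a short proof of her theorem, with explicit constants. We also
give an elementary counter-example for the general case and a short proof that
$2$ is the optimal constant for starlike domains. Finally, we show that the
condition on prime ends follows from either of the other two.
\end{abstract}

\maketitle

\section{Introduction}\label{section1}

We give short proofs of the results by which Karafyllia \cite{Kar} settled a
question of Betsakos on harmonic measure. Throughout, $D\subsetneq\C$ is a simply
connected domain containing the origin. For $R>0$, let $\omega_D(R)$ be the
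harmonic measure of $\partial D\cap\{|z|\ge R\}$ in $D$, and let $\hat\omega_D(R)$
be the harmonic measure of the closure of $D\cap\{|z|=R\}$ in $D\cap\{|z|<R\}$,
both evaluated at $0$.

These functions measure the size of $D$ near infinity. Tsuji \cite{Tsu} estimated
$\hat\omega_D$ by the angular width of $D$. Ess\'en \cite{Es} and Kim and Sugawa
\cite{Kim} related its decay to Hardy spaces. Poggi-Corradini \cite{Co} proved that
$\hat\omega_D(M_0R)\le2\omega_D(R)$ for some constant $M_0>1$. The problem of
Betsakos \cite[p.~788]{Bet} is to compare the two functions at the same radius.

\begin{question}\label{question}
For which classes of domains is there a constant $K$ such that
$\hat\omega_D(R)\le K\omega_D(R)$ for all $R>0$?
\end{question}

Karafyllia showed that simple connectivity is not enough, and she found sufficient
conditions. To state them, put $\delta=\dist(0,\partial D)$. If $R\le\delta$, then
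$\omega_D(R)=1$ and there is nothing to prove. If $R>\delta$, the components of
$D\cap\{|z|=R\}$ are open circular arcs, which we call the \emph{arcs of radius
$R$}. For such an arc $A$, let $\Gamma_A$ be the hyperbolic geodesic of $D$ that has
the same ends as $A$. We write $d_D$ for the hyperbolic distance.

\begin{condition1*}
For some $c>0$, we have $d_D(z,\Gamma_A)\le c$ whenever $A$ is an arc of radius
$R>\delta$ and $z\in A$.
\end{condition1*}

\begin{condition2*}
For each $R>0$, each prime end of $D$ lying in $\{|z|<R\}$ can be reached from $0$
by a path in $D$ that avoids the circle $\{|z|=R\}$.
\end{condition2*}

\begin{condition3*}
We have $\Gamma_A\subset\{|z|\le R\}$ whenever $A$ is an arc of radius $R>\delta$.
\end{condition3*}

The main result is \cite[Theorem 1.1]{Kar}, where the constant in the first part is
an unspecified function of $c$.

\begin{theorem}\label{main}
If $D$ satisfies Conditions {\rm(1)} and {\rm(2)}, then
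\[\hat\omega_D(R)\le 2e^{c}\,\omega_D(R)\qquad(R>0).\]
If $D$ satisfies Conditions {\rm(2)} and {\rm(3)}, then
\[\hat\omega_D(R)\le 2\,\omega_D(R)\qquad(R>0).\]
\end{theorem}

The only earlier proof known to us is the one in \cite{Kar}. It enumerates the
arcs, applies the Markov property to each of them and sums the estimates. Under
Condition (1) it then repeats the argument with equidistant curves in place of the
geodesics. Our proof is a single pointwise estimate. We show that Brownian motion
started on an arc has a definite chance of ending beyond that arc, and Conditions
(1) and (3) each give this in a few lines. With \cite{Kar} we share the classical
fact that a geodesic is the level line $1/2$ of a harmonic measure. The idea of
stopping once, on the whole circle, was used for starlike domains in the second
proof of \cite[Theorem 1.2]{Kar} and by Boudabra, Buttigieg and Markowsky
\cite[Section 3]{BBM}. The result for those domains is the following.

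\begin{theorem}\label{star}
If $D$ is starlike with respect to $0$, then $\hat\omega_D(R)\le2\omega_D(R)$ for
all $R>0$. No smaller constant works, even for a half-plane.
\end{theorem}

For the inequality we recall Karafyllia's comparison with a sector; \cite{BBM} has
another short proof, by reflection. For the sharpness, the inscribed angle theorem
replaces her computation with the Koebe function.

Our last result appears to be new. It is not used in the other proofs.

\begin{theorem}\label{redundant}
If $D$ satisfies Condition {\rm(1)} or Condition {\rm(3)}, then $D\cap\{|z|<R\}$ is
connected for all $R>0$. Consequently, Condition {\rm(2)} may be omitted from both
parts of Theorem \ref{main}.
\end{theorem}

Section \ref{section2} collects the standard facts that we use. Section
\ref{section3} contains a counter-example for general simply connected domains.
Theorems \ref{main}, \ref{star} and \ref{redundant} are proved in Sections
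\ref{section4}, \ref{section5} and \ref{section6}.

\section{Preliminary results}\label{section2}

\subsection{Harmonic measure}

Let $B$ be planar Brownian motion, started at $z$ under $\Prob_z$ (see \cite{MP}).
Let $\tau$ be its exit time from $D$ and $T_R$ its hitting time of $\{|z|=R\}$. Put
\[u_R(z)=\Prob_z(|B_\tau|\ge R).\]
Then $\omega_D(R)=u_R(0)$ and
$\Prob_0(T_R<\tau)\le\hat\omega_D(R)\le\Prob_0(T_R\le\tau)$. By the strong Markov
property,
\[\omega_D(R)=\Prob_0(T_R=\tau)+\mathbf{E}_0\big[u_R(B_{T_R});\,T_R<\tau\big].\]
Hence, for $0<k\le1$,
\begin{equation}\label{markov}
u_R\ge k\ \text{ on }D\cap\{|z|=R\}\quad\Longrightarrow\quad
\omega_D(R)\ge k\,\hat\omega_D(R).
\end{equation}

\subsection{Hyperbolic distance}

As in \cite{Kar}, the normalization is $d_{\mathbb D}(0,r)=\log\frac{1+r}{1-r}$ in
the unit disk. Harnack's inequality \cite[Section 1.3]{Ra} for a positive harmonic
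function $h$ on $D$ then reads
\begin{equation}\label{harnack}
h(z)\ge e^{-d_D(z,w)}h(w)\qquad(z,w\in D).
\end{equation}

\subsection{The two sides of an arc}

We need one fact about the boundary behavior of conformal maps
\cite[Proposition 2.14]{Pom}.

\begin{theorem}\label{ends}
Let $\phi$ map $D$ conformally onto the upper half-plane $\HH$. If a curve in $D$
ends at a point of $\partial D\cup\{\infty\}$, then its image ends at a point of
$\R\cup\{\infty\}$. Curves ending at different points have images ending at
different points.
\end{theorem}

The endpoint of the image represents the prime end defined by the curve. We regard
this prime end as lying at the endpoint of the curve itself.

Let $A$ be an arc of radius $R>\delta$. By Theorem \ref{ends}, $\phi(A)$ is a
crosscut of $\HH$ with two different endpoints.\footnote{This is also true when $A$
is a circle with one point removed. Otherwise $\phi(A)$ would be a loop enclosing
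the image of $D\cap\{|z|<R\}$ or of $D\cap\{|z|>R\}$. Each of these two sets
contains a radial segment or ray ending at a point of $\partial D\cup\{\infty\}$ off
the circle. Its image would end at the base of the loop, contrary to Theorem
\ref{ends}.}
So $D\setminus A$ has two components. The \emph{outer side} $G_A$ contains the
points just outside $A$, and the \emph{inner side} contains the points just inside
$A$. Choose $\phi$ so that $\phi(A)$ joins $0$ to $\infty$ and $\phi(G_A)$ borders
the negative real axis, and put
\[h_A=\frac1\pi\arg\phi .\]
This is a positive harmonic function on $D$. Since $\phi(\Gamma_A)$ is the positive
imaginary axis,
\begin{equation}\label{half}
\Gamma_A=\{h_A=1/2\}.
\end{equation}
We say that $B$ \emph{ends in} $G_A$ if $B_t\in G_A$ for all $t<\tau$ close to
$\tau$. Almost surely, this happens exactly when $\phi(B)$ leaves $\HH$ through the
negative axis. By conformal invariance,
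\begin{equation}\label{meaning}
h_A(z)=\Prob_z(B\text{ ends in }G_A).
\end{equation}

\section{A counter-example}\label{section3}

As in \cite[Section 3]{Kar}, we use circular walls with narrow gates. One explicit
harmonic function replaces the symmetrization and the hyperbolic estimates used
there. For $n\ge1$, let
\[W_n=\{2^ne^{i\theta}:2\arctan(1/n)\le|\theta|\le\pi\},\qquad
D=\C\setminus\Big((-\infty,-2]\cup\bigcup_{n\ge1}W_n\Big).\]

\begin{theorem}\label{counter}
The set $D$ is a simply connected domain with the following properties:
\begin{enumerate}[\rm(i)]
\item Condition {\rm(2)} holds.
\item There are $R_n\in(2^n,2^{n+1})$ such that
$\omega_D(R_n)/\hat\omega_D(R_n)\le4/n$.
\item Conditions {\rm(1)} and {\rm(3)} fail.
\end{enumerate}
\end{theorem}

\begin{proof}
Each point of $D$ can be joined to $[0,+\infty)\subset D$ along a circle centered at
$0$. So $D$ and all the sets $D\cap\{|z|<R\}$ are connected, which gives (i). The
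complement of $D$ is connected and unbounded, so $D$ is simply connected.

To prove (ii), fix $n$ and put
\[\rho=2^n,\qquad w=\frac{z-\rho}{z+\rho},\qquad v(z)=\re\sqrt{w^2+n^{-2}},\]
with the principal square root. The wall $W_n$ corresponds to
$\{iy:|y|\ge1/n\}\cup\{\infty\}$. Hence $v$ is positive and harmonic off $W_n$, and
$v\le1/n$ on the gate $D\cap\{|z|=\rho\}$. Moreover, $v\ge\re w$, because
\[2v^2=|w^2+n^{-2}|+\re(w^2+n^{-2})\ge|w|^2+\re (w^2)=2(\re w)^2.\]
Let $z\in\partial D$ and $|z|>\rho$. Either $z$ is negative, and then $w>1$, or
$|z|\ge2\rho$, and then
\[\re w=\frac{|z|^2-\rho^2}{|z+\rho|^2}\ge\frac{|z|-\rho}{|z|+\rho}\ge\frac13 .\]
In both cases $3v(z)\ge1$. By the maximum principle,
$\Prob_z(|B_\tau|>\rho)\le3v(z)$ for $z\in D$. Stopping at the gate, we obtain
\[\omega_D(R)\le\Prob_0(|B_\tau|>\rho)\le\frac3n\,\Prob_0(T_\rho<\tau)
\qquad(R>\rho).\]
Brownian motion crosses a circle as soon as it touches it, so
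\[\hat\omega_D(R)\ge\Prob_0(T_R<\tau)\longrightarrow\Prob_0(T_\rho<\tau)>0
\qquad\text{as }R\downarrow\rho .\]
Thus any $R_n>\rho$ close enough to $\rho$ satisfies (ii). Property (iii) follows
from (i), (ii) and Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section4}

Put $k=e^{-c}/2$ if Condition (1) is assumed, and $k=1/2$ if Condition (3) is
assumed.

\begin{lemma}\label{key}
Under Condition {\rm(1)} or Condition {\rm(3)}, we have $h_A\ge k$ on every arc $A$
of radius $R>\delta$.
\end{lemma}

\begin{proof}
Under Condition (1), this is immediate from \eqref{harnack} and \eqref{half}.

Under Condition (3), follow the ray from a point $z\in A$ away from the origin until
it reaches $\partial D$ or $\infty$. The ray runs in $G_A$ and ends off the circle.
By Theorem \ref{ends}, its image ends on the open negative axis, so $h_A\to1$ along
it. The ray has modulus greater than $R$, so it misses $\Gamma_A=\{h_A=1/2\}$.
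Therefore $h_A(z)\ge1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A$ be an arc of radius $R>\delta$, and let $G$ be the side of $A$ that does not
contain $0$. Condition (2) implies that $G\subset\{|z|\ge R\}$. Indeed, if $w\in G$
and $|w|<R$, then the segment from $w$ to $0$ misses $A$, so it must meet
$\partial D$. Its initial part runs in $G$ and defines a prime end in $\{|z|<R\}$.
By Theorem \ref{ends}, this prime end is not an end of $A$. Hence every path from
$0$ to it enters $G$ and so crosses $A$, which Condition (2) forbids.

It follows that $G=G_A$, and that $|B_\tau|\ge R$ whenever $B$ ends in $G_A$. By
\eqref{meaning} and Lemma \ref{key},
\[u_R\ge h_A\ge k\quad\text{on }A .\]
Since $A$ was arbitrary, \eqref{markov} gives $\omega_D(R)\ge k\,\hat\omega_D(R)$.
\end{proof}

Note that the conditions were used only at the radius $R$ under consideration.

\section{Proof of Theorem \ref{star}}\label{section5}

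\begin{proof}[Proof of Theorem \ref{star}]
Let $A$ be an arc of radius $R>\delta$, and let $S=\{sz:s>0,\ z\in A\}$. Start $B$
on $A$, and let $\sigma$ be its exit time from the sector $S$. Inversion in the
circle $\{|z|=R\}$ preserves $S$ and fixes $A$, so $|B_\sigma|>R$ with probability
$1/2$. On this event $B_\sigma\notin D$, because $D$ is starlike and omits the
endpoints of $A$. Hence $B_\tau$ either equals $B_\sigma$ or lies in $S\setminus D$.
As $D$ contains $S\cap\{|z|\le R\}$, we get $|B_\tau|>R$ in both cases. So
$u_R\ge1/2$ on $A$, and \eqref{markov} gives the inequality.

Now let $D=\{\re z>-1\}$ and $R>1$. Then $u_R(z)=1-\vartheta(z)/\pi$, where
$\vartheta(z)$ is the angle subtended at $z$ by the chord
$\partial D\cap\{|z|\le R\}$. By the inscribed angle theorem,
$\vartheta=\arccos(1/R)$ on $D\cap\{|z|=R\}$. Also $\Prob_0(T_R=\tau)=0$. The
identity preceding \eqref{markov} therefore gives
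\[\frac{\omega_D(R)}{\hat\omega_D(R)}=1-\frac1\pi\arccos\frac1R
\longrightarrow\frac12\qquad\text{as }R\to+\infty.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{redundant}}\label{section6}

We use the regularity of the boundary points of a simply connected domain
\cite[Section 4.2]{Ra} in its probabilistic form. If $\Delta$ is a disk centered at
$p\in\partial D$, then
\begin{equation}\label{regular}
\Prob_z(B_t\in\Delta\text{ for all }t\le\tau)\longrightarrow1
\qquad\text{as }z\to p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{redundant}]
Put $X=\C\setminus D$. We first show that $|z|$ has no local maximum on $X$, strict
or not. Suppose that $p\in X$ and that $|z|\le|p|$ on $X\cap\Delta$, where $\Delta$
is an open disk centered at $p$. For $s>1$ close to $1$, the point $sp$ lies in
$D\cap\Delta$. Let $A$ be the arc through it, of radius $r=s|p|>\delta$. The set
$\Delta\cap\{|z|=r\}$ is connected and lies in $D$, so it is part of $A$.

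Consider a path from $sp$ that stays in $\Delta$ up to and including time $\tau$. It
leaves $D$ at a point of modulus less than $r$, and its last visit to $\{|z|=r\}$
takes place on $A$. So it ends on the inner side of $A$. By \eqref{meaning} and
\eqref{regular}, $h_A(sp)\to0$ as $s\downarrow1$. This contradicts Lemma \ref{key}.

Now suppose that $D\cap\{|z|<R\}$ is disconnected. Join two of its components by a
simple polygonal path in $D$ that meets the circle $C=\{|z|=R\}$ only in transversal
crossings. The path makes finitely many excursions outside $C$. If the endpoints of
an excursion are joined by a subarc of $C$ lying in $D$, then the excursion can be
replaced by a path just inside that subarc. This cannot be possible for all of them.
So some excursion $\gamma$ has endpoints $a,b$ such that both subarcs of $C$ between
$a$ and $b$ meet $X$.

The circle $C$ crosses the Jordan curve $\gamma\cup[a,b]$ at $a$ and $b$ and meets it
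nowhere else. Hence one of the two open subarcs lies in the interior $U$ of this
curve, and the maximum of $|z|$ on the compact set $X\cap\overline U$ is at least
$R$. It is not attained on $\partial U$, since $\gamma\subset D$ and the open chord
from $a$ to $b$ lies in $\{|z|<R\}$. So it is a local maximum of $|z|$ on $X$, which
is impossible.

Thus $D\cap\{|z|<R\}$ is connected. In particular, it lies on the inner side of
every arc $A$ of radius $R$, so $G_A\subset\{|z|\ge R\}$. This inclusion is all that
the proof of Theorem \ref{main} took from Condition (2).
\end{proof}

Theorem \ref{redundant} bears on the second counter-example of \cite{Kar}, which is
stated in Theorem 4.1 there to satisfy Condition (1) but not Condition (2). The outer
tips of its radial slits are local maxima of $|z|$ on the complement, so Condition
(1) in fact fails for arcs passing just beyond them. The proof in \cite{Kar} checks
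the condition only for the arcs that cross the real axis at a particular sequence of
radii. What that example shows is that the hypothesis on those arcs alone does not
bound the ratio at those radii.

\end{document}
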